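\documentclass[a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Eigenvalue estimates for the Aharonov-Bohm operator]{Eigenvalue estimates for the Aharonov-Bohm operator via sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Berezin-Li-Yau inequality of Frank and Hansson for the Aharonov-Bohm operator in a bounded planar domain. It adapts a sum-rule argument of Speciel and yields the semi-classical constant, as Frank and Hansson conjectured. We also recover their counterexample to the generalized diamagnetic inequality from a single contour integral.
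\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Aharonov-Bohm operator
\begin{equation*}
H_\alpha^\Omega:=(\D-\alpha\A_0)^2,\qquad \D:=-i\nabla,\quad \A_0(x):=|x|^{-2}(-x_2,x_1)^T,
\end{equation*}
with flux $\alpha\in\R$ in a bounded open set $\Omega\subset\R^2$. Its quadratic form is $\|(\D-\alpha\A_0)u\|^2$, and its form domain $\mathcal Q\subset L_2(\Omega)$ is the completion of $C_0^\infty(\Omega\setminus\{0\})$ in the form norm. We ask for which constants $C$ one has
\begin{equation}\label{eq:bly}
\tr(H_\alpha^\Omega-\Lambda)_-^\gamma\le C\,\frac{|\Omega|\,\Lambda^{\gamma+1}}{4\pi(\gamma+1)}\qquad\text{for all }\Lambda>0.
\end{equation}

Let us recall what is known. Without a magnetic field, Berezin \cite{B} and Li and Yau \cite{LY} obtained $C=1$ for $\gamma\ge1$, which is optimal by Weyl's law. The same constant works for general magnetic fields if $\gamma\ge\frac32$ \cite{LW}, and for homogeneous fields if $\gamma\ge1$ \cite{ELV}. For the Aharonov-Bohm field with $0<\alpha<1$, the main theorem of Frank and Hansson \cite[Thm.~4.1]{FH} states that \eqref{eq:bly} holds for $\gamma\ge1$ with $C$ equal to
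\begin{equation}\label{eq:R}
R_\gamma(\alpha):=(\gamma+1)\sup_{r\ge0}\sigma_{\alpha,\gamma}(r),
\end{equation}
where, with $J_\nu$ denoting the Bessel functions,
\begin{equation*}
\sigma_{\alpha,\gamma}(r):=\int_0^1(1-\lambda)^\gamma\rho_\alpha(\sqrt\lambda\,r)\,d\lambda,\qquad
\rho_\alpha(t):=\sum_{n\in\Z}J_{|n-\alpha|}^2(t).
\end{equation*}
Their proof diagonalizes the operator $H_\alpha$ in the whole plane by Hankel transforms, computes its local spectral density, and applies the Berezin-Lieb inequality; see also \cite{F} for this method. They conjectured that $C=1$ suffices. They also showed that their method cannot give this value, because the \emph{generalized diamagnetic inequality}
\begin{equation}\label{eq:diamag}
\tr\chi_\Omega(H_\alpha-\Lambda)_-^\gamma\chi_\Omega\le\tr\chi_\Omega(-\Delta-\Lambda)_-^\gamma\chi_\Omega
\end{equation}
fails for some $\Omega$ \cite[Thm.~3.1]{FH}. The conjecture has been verified, even for $\gamma=0$, for discs \cite{FLPS} and annuli \cite{Li} centered at the pole. To our knowledge it has remained open for general $\Omega$ and $1\le\gamma<\frac32$.

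Here we prove \eqref{eq:bly} with $C=1$ for all $\gamma\ge1$, see Theorem \ref{main}. The proof needs no spectral decomposition of $H_\alpha$, no special functions and no Berezin-Lieb inequality. It uses Parseval's identity and Bessel's inequality for the eigenfunctions of $H_\alpha^\Omega$, together with the ordinary diamagnetic inequality. Bessel functions enter only when we check that $R_\gamma(\alpha)\ge1$, which gives the theorem in the form stated in \cite{FH}.

The method is due to Speciel \cite{Sp}, who recently applied it to the Dirichlet Laplacian and obtained, among other things, a new proof of the planar Berezin-Li-Yau inequality. Our Lemma \ref{rules} is the magnetic counterpart of his Lemmas 3 and 4, and \eqref{eq:lower} is a variant of his Lemma 5. Inequality \eqref{eq:upper} and its derivation come from the proof of his Proposition 2, a trace formula of Berger-Shaw type. He works with real eigenfunctions, for which the matrix of $x_1+ix_2$ is symmetric, and this symmetry is lost in the presence of flux. We observe that the argument survives if one treats $x_1+ix_2$ and $x_1-ix_2$ together, provided the field vanishes away from the pole. We also replace Weyl's law by a heat trace bound. The sum rules \eqref{eq:rules} are classical; for their use in eigenvalue estimates see Harrell and Stubbe \cite{HS} and Stubbe \cite{St}.

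Section \ref{sec:diamag} is not needed for the eigenvalue estimate. There we reprove the second result of \cite{FH}, the failure of \eqref{eq:diamag} with its precise asymptotics. Cauchy's theorem takes the place of the product-series identity and the hypergeometric expansions used in \cite{FH}. Moving an integral of Hankel functions to the imaginary axis is a classical device \cite[Ch.~XIII]{W}, and imaginary momenta were used for the Aharonov-Bohm density of states in \cite{M}.

\section{The Aharonov-Bohm operator in a domain}

\subsection{The heat trace}

We use the diamagnetic inequality in the following form, see, e.g., \cite{HuS}. Let $U\subset\R^2$ be open, let $\A\in L_{2,\mathrm{loc}}(U,\R^2)$, and let $H$ be generated by the form $\|(\D-\A)u\|^2$ on $C_0^\infty(U)$. Then $|e^{-tH}u|\le e^{t\Delta}|u|$ a.e.\ in $U$ for $t>0$ and $u\in L_2(U)$, extended by zero to $\R^2$.

Take $U=\Omega\setminus\{0\}$. Pointwise domination implies domination of Hilbert-Schmidt norms \cite[Thm.~2.13]{S}, so
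\begin{equation}\label{eq:heat}
\tr e^{-tH_\alpha^\Omega}=\|e^{-tH_\alpha^\Omega/2}\|_2^2\le\int_\Omega\int_{\R^2}\frac{e^{-|x-y|^2/t}}{(2\pi t)^2}\,dy\,dx=\frac{|\Omega|}{4\pi t}.
\end{equation}
Hence the spectrum is discrete and, as $t\to\infty$ shows, positive. Let $0<\lambda_1\le\lambda_2\le\ldots$ be the eigenvalues and $(u_j)$ a corresponding orthonormal basis of eigenfunctions.

\subsection{Sum rules}

Inner products are linear in the second argument. Put
\begin{equation*}
w_{jk}:=(\lambda_k-\lambda_j)\sum_{m=1}^2|\langle x_mu_j,u_k\rangle|^2 .
\end{equation*}
Thus $w_{jk}=-w_{kj}$, and $w_{jk}\ge0$ for $k\ge j$.

\begin{lemma}\label{rules}
For every $j$ the following series converge absolutely and satisfy
\begin{gather}
\sum_kw_{jk}=2,\qquad\sum_k(\lambda_j+\lambda_k)w_{jk}=8\lambda_j,\label{eq:rules}\\
a_j:=\sum_k(\lambda_j^{-1}+\lambda_k^{-1})w_{jk}\ge0.\label{eq:pos}
\end{gather}
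\end{lemma}

\begin{proof}
Write $(P_1,P_2):=\D-\alpha\A_0$. On $C_0^\infty(\Omega\setminus\{0\})$ these operators are symmetric, and they commute because $\operatorname{curl}\A_0=0$ away from the origin. By closure, for $u,v\in\mathcal Q$ we have $x_mu\in\mathcal Q$, $P_l(x_mu)=x_mP_lu-i\delta_{lm}u$ and
\begin{equation}\label{eq:flat}
\langle P_mu,v\rangle=\langle u,P_mv\rangle,\qquad\langle P_1u,P_2v\rangle=\langle P_2u,P_1v\rangle.
\end{equation}
Test the eigenvalue equation for $u_k$ with $x_mu_j$ and that for $u_j$ with $x_mu_k$. Subtraction gives
\begin{equation}\label{eq:comm}
(\lambda_k-\lambda_j)\langle x_mu_j,u_k\rangle=2i\,p^m_{jk},\qquad p^m_{jk}:=\langle P_mu_j,u_k\rangle.
\end{equation}
By Parseval's identity, the real number $\sum_k(\lambda_k-\lambda_j)|\langle x_mu_j,u_k\rangle|^2$ equals $2i\langle P_mu_j,x_mu_j\rangle$, whose real part is $i\langle u_j,(P_mx_m-x_mP_m)u_j\rangle=1$. This proves the first identity in \eqref{eq:rules}. The second follows from the first and from
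\begin{equation*}
\sum_k(\lambda_k-\lambda_j)w_{jk}=4\sum_{k,m}|p^m_{jk}|^2=4\sum_m\|P_mu_j\|^2=4\lambda_j.
\end{equation*}

By \eqref{eq:flat}, for either sign the functions $\lambda_k^{-1/2}(P_1\pm iP_2)u_k$, $k\ge1$, are orthonormal. Bessel's inequality for $u_j$ therefore reads $\sum_k\lambda_k^{-1}|p^1_{jk}\pm ip^2_{jk}|^2\le1$. Averaging over the two signs and using \eqref{eq:comm} we find
\begin{equation*}
\sum_k\Big(1-\frac{\lambda_j}{\lambda_k}\Big)w_{jk}=4\sum_{k,m}\frac{|p^m_{jk}|^2}{\lambda_k}\le4=2\sum_kw_{jk},
\end{equation*}
which is \eqref{eq:pos}. Convergence is absolute since $w_{jk}\ge0$ for $k\ge j$.
\end{proof}

\section{The sharp magnetic Berezin-Li-Yau inequality}

\begin{theorem}\label{main}
Let $\alpha\in\R$ and $\gamma\ge1$, and let $\Omega\subset\R^2$ be open and bounded. Then
\begin{equation*}
\tr(H_\alpha^\Omega-\Lambda)_-^\gamma\le\frac{|\Omega|\,\Lambda^{\gamma+1}}{4\pi(\gamma+1)}\qquad\text{for all }\Lambda>0.
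\end{equation*}
\end{theorem}

The constant cannot be lowered for any $\alpha$: in a disc that avoids the origin the potential can be gauged away, and Weyl's law applies. We deduce the theorem from a comparison of the sums $S(\mu):=\sum_j(\mu-\lambda_j)_+$ at two energies.

\begin{proposition}\label{compare}
For all $\Lambda,\mu>0$ one has $\mu(\mu-\Lambda)S(\Lambda)\le\Lambda^2S(\mu)$.
\end{proposition}

\begin{proof}
We may assume $\mu>\Lambda$. Suppose that $c_{jk}=c_{kj}$, and that $c_{jk}\ge0$ whenever $\lambda_j<E\le\lambda_k$. Then, provided the inner series converge,
\begin{equation}\label{eq:cut}
\sum_{\lambda_j<E}\sum_kc_{jk}w_{jk}\ge0,
\end{equation}
because the terms with $\lambda_k<E$ cancel in pairs and the others are non-negative.

First take $E=\Lambda$ and $c_{jk}=(\Lambda-\lambda_j)^2/\lambda_j+(\Lambda-\lambda_k)^2/\lambda_k$. By Lemma \ref{rules} the inner sum in \eqref{eq:cut} is $8\lambda_j-8\Lambda+\Lambda^2a_j$, so
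\begin{equation}\label{eq:lower}
8S(\Lambda)\le\Lambda^2\sum_{\lambda_j<\Lambda}a_j.
\end{equation}
Next take $E=\mu$ and $c_{jk}=(\mu-\lambda_j)(\lambda_k-\mu)(\lambda_j^{-1}+\lambda_k^{-1})$. Now the inner sum is $(\mu-\lambda_j)(8-\mu a_j)$, so
\begin{equation}\label{eq:upper}
\mu\sum_{\lambda_j<\mu}(\mu-\lambda_j)a_j\le8S(\mu).
\end{equation}
Since $a_j\ge0$, the left side of \eqref{eq:upper} is at least $\mu(\mu-\Lambda)\sum_{\lambda_j<\Lambda}a_j$. Combine this with \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Multiply the inequality of Proposition \ref{compare} by $t^3e^{-t\mu}$ and integrate over $\mu>0$. By \eqref{eq:heat},
\begin{equation*}
(2-t\Lambda)S(\Lambda)\le\Lambda^2\,t\sum_je^{-t\lambda_j}\le\frac{|\Omega|\Lambda^2}{4\pi}.
\end{equation*}
Letting $t\to0$ proves the case $\gamma=1$. For $\gamma>1$ we insert this bound, as in \cite{AL}, into
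\begin{equation*}
\tr(H_\alpha^\Omega-\Lambda)_-^\gamma=\gamma(\gamma-1)\int_0^\Lambda S(\mu)(\Lambda-\mu)^{\gamma-2}\,d\mu.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}[{\cite[Thm.~4.1]{FH}}]
For $0<\alpha<1$ and $\gamma\ge1$, inequality \eqref{eq:bly} holds with the constant $C=R_\gamma(\alpha)$ from \eqref{eq:R}.
\end{corollary}

\begin{proof}
It suffices to show that $R_\gamma(\alpha)\ge1$. The orders $|n-\alpha|$ are $\alpha+m$ and $1-\alpha+m$ with $m=0,1,\ldots$. Summing the recurrence $(J_\nu^2)'=J_{\nu-1}J_\nu-J_\nu J_{\nu+1}$ \cite[9.1.27]{AS} over them, with locally uniform convergence by \cite[9.1.62]{AS}, we get
\begin{equation}\label{eq:rho}
\rho_\alpha'=J_{\alpha-1}J_\alpha+J_{-\alpha}J_{1-\alpha},\qquad\rho_\alpha(0)=0.
\end{equation}
Since $\int_0^\infty J_{\nu-1}J_\nu\,dt=\frac12$ for $\nu>0$ \cite[11.4.42]{AS}, we have $\rho_\alpha(t)\to1$ as $t\to\infty$. By dominated convergence, $(\gamma+1)\sigma_{\alpha,\gamma}(r)\to1$ as $r\to\infty$.
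\end{proof}

\begin{remark}
The proof of Theorem \ref{main} works verbatim if $\Omega\setminus\{0\}$ is replaced by any bounded open set and $\alpha\A_0$ by any smooth, real, curl-free potential on that set. In particular, it allows several poles. It does not cover fields that are non-zero in the domain, for which the second identity in \eqref{eq:flat} fails.
\end{remark}

\section{Failure of the generalized diamagnetic inequality}\label{sec:diamag}

\subsection{The local spectral density}

Let $0<\alpha<1$, $\gamma\ge1$, $\Lambda>0$ and $\phi(\lambda):=(\lambda-\Lambda)_-^\gamma$. In the angular momentum sector $e^{in\theta}$, the operator $H_\alpha$ is the Friedrichs realization of the Bessel operator of order $|n-\alpha|$. The Hankel transform of that order, with kernel $J_{|n-\alpha|}(kr)$ and measure $k\,dk$, turns it into multiplication by $k^2$; see \cite{Ru} and \cite[Ch.~VIII]{T}. Thus $\tr\chi_\Omega\phi(H_\alpha)\chi_\Omega$ is the integral over $\Omega$ of
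\begin{equation}\label{eq:kernel}
\phi(H_\alpha)(x,x)=\frac1{2\pi}\int_0^\infty\phi(k^2)\rho_\alpha(k|x|)\,k\,dk=\frac{\Lambda^{\gamma+1}}{4\pi}\,\sigma_{\alpha,\gamma}(\sqrt\Lambda|x|),
\end{equation}
while $\phi(-\Delta)(x,x)=\Lambda^{\gamma+1}/(4\pi(\gamma+1))$.

\begin{theorem}[{\cite[Thm.~3.1]{FH}}]\label{counter}
There is a constant $c$, depending only on $\alpha$ and $\gamma$, such that for $|x|\ge\Lambda^{-1/2}$,
\begin{multline*}
\left|\phi(H_\alpha)(x,x)-\phi(-\Delta)(x,x)+\frac{\Lambda^{\gamma/2}\Gamma(\gamma+1)\sin\pi\alpha}{4\pi^2}\,\frac{\sin(2\sqrt\Lambda|x|-\frac12\pi\gamma)}{|x|^{\gamma+2}}\right|\\
\le c\,\frac{\Lambda^{(\gamma-1)/2}}{|x|^{\gamma+3}}.
\end{multline*}
In particular, \eqref{eq:diamag} fails for every sufficiently distant annulus on which $\sin(2\sqrt\Lambda|x|-\frac12\pi\gamma)<-\frac12$.
\end{theorem}

In view of \eqref{eq:kernel}, this is a rescaled form of the next statement.

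\begin{proposition}\label{asymp}
Let $0<\alpha<1$ and $\gamma>-1$. Then for $r\ge1$,
\begin{equation*}
\sigma_{\alpha,\gamma}(r)=\frac1{\gamma+1}-\Gamma(\gamma+1)\frac{\sin\pi\alpha}\pi\,\frac{\sin(2r-\frac12\pi\gamma)}{r^{\gamma+2}}+\mathcal O(r^{-\gamma-3}).
\end{equation*}
\end{proposition}

\subsection{Proof of Proposition \ref{asymp}}

Let $h_\nu:=J_\nu+iY_\nu$ be the first Hankel function, and put
\begin{equation*}
F(z):=-\sin(\pi\alpha)\,h_\alpha(z)h_{1-\alpha}(z),\qquad\Phi(z):=(1-z^2/r^2)^{\gamma+1}F(z).
\end{equation*}
Inserting $J_{-\nu}=J_\nu\cos\pi\nu-Y_\nu\sin\pi\nu$ with $\nu=\alpha$ and $\nu=1-\alpha$ into \eqref{eq:rho} gives $\rho_\alpha'=\im F$ on $(0,\infty)$. Hence, substituting $t=\sqrt\lambda\,r$ and integrating by parts,
\begin{equation*}
(\gamma+1)\sigma_{\alpha,\gamma}(r)=\int_0^r(1-t^2/r^2)^{\gamma+1}\rho_\alpha'(t)\,dt=\int_0^r\im\Phi(t)\,dt.
\end{equation*}

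The standard formulas \cite[9.1.9, 9.6.4, 9.2.7]{AS} for $h_\nu$ show that, in the closed first quadrant,
\begin{align}
F(z)&\sim\frac2{\pi z}&&\text{as }z\to0,\label{eq:F1}\\
F(iy)&=-\frac{4i\sin\pi\alpha}{\pi^2}K_\alpha(y)K_{1-\alpha}(y)\in i\R&&\text{for }y>0,\label{eq:F2}\\
F(z)&=\frac{2\sin\pi\alpha}{\pi z}\,e^{2iz}\big(1+\mathcal O(|z|^{-1})\big)&&\text{for }|z|\ge1.\label{eq:F3}
\end{align}
With the principal branch of the power, $\Phi$ is holomorphic in the half-strip $0<\re z<r$, $\im z>0$, and continuous up to the boundary except at $0$. It decays exponentially by \eqref{eq:F3}.

Apply Cauchy's theorem to this half-strip with a small quarter-disc at $0$ removed, and take imaginary parts. The imaginary axis contributes nothing, since $\Phi\,dz$ is real there by \eqref{eq:F2}. The integral over the clockwise arc tends to $-i$ by \eqref{eq:F1}. We obtain the exact formula
\begin{equation}\label{eq:exact}
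(\gamma+1)\sigma_{\alpha,\gamma}(r)=1-\re\int_0^\infty\Phi(r+iy)\,dy.
\end{equation}

For $z=r+iy$ we have $1-z^2/r^2=e^{-i\pi/2}\,\frac{2y}r\,(1+\frac{iy}{2r})$. So by \eqref{eq:F3}, uniformly in $r\ge1$ and $y>0$,
\begin{equation*}
\Phi(r+iy)=\frac{2\sin\pi\alpha}{\pi r^{\gamma+2}}\,e^{2ir-i\pi(\gamma+1)/2}\,(2y)^{\gamma+1}e^{-2y}\left(1+\mathcal O\Big(\frac{(1+y)^{\gamma+2}}r\Big)\right).
\end{equation*}
Since $\int_0^\infty(2y)^{\gamma+1}e^{-2y}\,dy=\frac12\Gamma(\gamma+2)$, inserting this into \eqref{eq:exact} proves the proposition, and with it Theorem \ref{counter}.\qed

\begin{thebibliography}{FiLPS}

\bibitem[AbSt]{AS} M.~Abramowitz, I.~A.~Stegun, \emph{Handbook of mathematical functions}. National Bureau of Standards, Washington, D.C., 1964.

\bibitem[AL]{AL} M.~Aizenman, E.~H.~Lieb, \emph{On semiclassical bounds for eigenvalues of Schr\"odinger operators}. Phys. Lett. A \textbf{66} (1978), 427--429.

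\bibitem[B]{B} F.~A.~Berezin, \emph{Covariant and contravariant symbols of operators}. Math. USSR Izv. \textbf{6} (1972), 1117--1151.

\bibitem[ELoV]{ELV} L.~Erd\H os, M.~Loss, V.~Vougalter, \emph{Diamagnetic behavior of sums of Dirichlet eigenvalues}. Ann. Inst. Fourier \textbf{50} (2000), 891--907.

\bibitem[FiLPS]{FLPS} N.~Filonov, M.~Levitin, I.~Polterovich, D.~A.~Sher, \emph{Inequalities \`a la P\'olya for the Aharonov-Bohm eigenvalues of the disk}. J. Spectr. Theory \textbf{14} (2024), 597--618.

\bibitem[F]{F} R.~L.~Frank, \emph{Remarks on eigenvalue estimates and semigroup domination}. arXiv:0903.0561.

\bibitem[FH]{FH} R.~L.~Frank, A.~M.~Hansson, \emph{Eigenvalue estimates for the Aharonov-Bohm operator in a domain}. arXiv:0710.1089.

\bibitem[HaSt]{HS} E.~M.~Harrell II, J.~Stubbe, \emph{On trace identities and universal eigenvalue estimates for some partial differential operators}. Trans. Amer. Math. Soc. \textbf{349} (1997), 1797--1809.

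\bibitem[HuS]{HuS} D.~Hundertmark, B.~Simon, \emph{A diamagnetic inequality for semigroup differences}. J. Reine Angew. Math. \textbf{571} (2004), 107--130.

\bibitem[LaW]{LW} A.~Laptev, T.~Weidl, \emph{Sharp Lieb-Thirring inequalities in high dimensions}. Acta Math. \textbf{184} (2000), 87--111.

\bibitem[Li]{Li} Y.~Li, \emph{P\'olya's conjecture for Dirichlet eigenvalues of spherical shells and Aharonov-Bohm annuli}. arXiv:2610.27707.

\bibitem[LiY]{LY} P.~Li, S.-T.~Yau, \emph{On the Schr\"odinger equation and the eigenvalue problem}. Comm. Math. Phys. \textbf{88} (1983), 309--318.

\bibitem[M]{M} A.~Moroz, \emph{Single-particle density of states for the Aharonov-Bohm potential and instability of matter with anomalous magnetic moment in $2+1$ dimensions}. arXiv:hep-th/9404104.

\bibitem[Ru]{Ru} S.~N.~M.~Ruijsenaars, \emph{The Aharonov-Bohm effect and scattering theory}. Ann. Physics \textbf{146} (1983), 1--34.

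\bibitem[S]{S} B.~Simon, \emph{Trace ideals and their applications}, second ed. Amer. Math. Soc., Providence, RI, 2005.

\bibitem[Sp]{Sp} R.~Speciel, \emph{Planar Dirichlet eigenvalue bounds from a trace identity}. arXiv:2610.05636.

\bibitem[St]{St} J.~Stubbe, \emph{Universal monotonicity of eigenvalue moments and sharp Lieb-Thirring inequalities}. arXiv:0810.1573.

\bibitem[Ti]{T} E.~C.~Titchmarsh, \emph{Introduction to the theory of Fourier integrals}, second ed. Oxford University Press, Oxford, 1948.

\bibitem[W]{W} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, second ed. Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
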